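\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thmint}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}

\title{Entropy of meromorphic self-maps of compact complex manifolds}
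\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach a first dynamical degree and a rate of volume growth to any dominant meromorphic self-map of a compact complex manifold, with no K\"ahler assumption. We prove that both are finite bimeromorphic invariants, and that they take the classical values on K\"ahler manifolds. We show that the volume growth bounds the entropy of every invariant measure satisfying a $\log\log$ moment condition near the indeterminacy set, and that the topological entropy is finite outside a pluripolar set. For holomorphic maps, the first dynamical degree determines the topological entropy up to a factor equal to the dimension.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

The topological entropy of a holomorphic self-map of a compact K\"ahler manifold was computed by Gromov~\cite{Gro03} and Yomdin~\cite{Yom87} from its action on cohomology. Dinh and Sibony~\cite{DS04,DS05} extended the upper bound to meromorphic maps. They proved that the dynamical degrees $\lambda_0,\dots,\lambda_d$ are finite bimeromorphic invariants, and that the entropy is at most $\max_p\log\lambda_p$. Much of the ergodic theory of meromorphic maps rests on these results, see for instance~\cite{Gue05,DT08}.

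The derivative of a meromorphic map is unbounded near its indeterminacy set, so that even the finiteness of the entropy requires a global argument. On a K\"ahler manifold this argument is cohomological. On other manifolds cohomology need not see the entropy at all: a loxodromic translation of a compact quotient of $\mathrm{SL}_2(\C)$ is isotopic to the identity and has positive entropy.

The problem of extending the theorems of Dinh and Sibony to non-K\"ahler manifolds was taken up by Vu~\cite{Vu20}, who treated manifolds carrying a Hermitian form all of whose powers are $dd^c$-closed. This class contains all surfaces. Here we consider arbitrary compact complex manifolds of any dimension. We construct finite bimeromorphic invariants and prove the entropy bound, except for the contribution of a pluripolar set of orbits.

\begin{center} $\diamond$ \end{center}

Throughout, $X$ is a connected compact complex manifold of dimension $d\ge1$ with a Hermitian form $\om$, and $f\colon X\dashrightarrow X$ is a dominant meromorphic map with indeterminacy set $I$.

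We call \emph{$b$-form} a smooth real $(1,1)$-form, not necessarily closed, on some smooth modification of $X$. For instance $f^*\om$ is a $b$-form. We write $\theta_1\preceq\theta_2$ when $\theta_2-\theta_1+dd^cu\ge0$ for some quasi-psh function $u$ on a modification where both forms are smooth, and we set
\[
\deg(f):=\inf\{c>0,\ f^*\om\preceq c\,\om\},\qquad
\lambda(f):=\lim_{n\to\infty}\deg(f^n)^{1/n}.
\]
The volume of a $b$-form $\theta$ is measured after cutting off large densities. For $L\ge1$ we put
\[
\vol_L(\theta):=\sup_u\int_X\min\left\{(\theta+dd^cu)_{\ac}^d,\ e^L\om^d\right\},
\]
where $u$ ranges over all $\theta$-psh functions and the subscript denotes the absolutely continuous part. With $\Om_n:=\om+f^*\om+\dots+(f^{n-1})^*\om$, the \emph{volume growth} of $f$ is
\[
\hvol(f):=\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \frac1n\log\vol_{e^{\epsilon n}}(\Om_n).
\]

\begin{thmint}\label{thm:invariants}
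The numbers $\lambda(f)$ and $\hvol(f)$ are well defined, independent of $\om$, and invariant under bimeromorphic conjugacy. They satisfy
\[
0\le\hvol(f)\le d\log\lambda(f)<\infty.
\]
If $X$ is K\"ahler, then $\lambda(f)=\lambda_1(f)$ and $\hvol(f)=\max_p\log\lambda_p(f)$.
\end{thmint}

Working on all modifications at once is a standard method in the study of degree growth~\cite{BFJ08}. The number $\deg(f)$ is the analog for non-closed forms of the norm $\|\cdot\|_\om$ on $b$-divisor classes of~\cite[\S1]{DF22}, and we obtain its submultiplicativity by pulling back a pseudo-effective inequality, as in~\cite{Dan20}.

Without the cut-off, the supremum of Monge--Amp\`ere masses is the upper volume studied in~\cite{GL22,BGL}. Xia and Zhang~\cite{XZ26} recently showed that it is infinite on a Hopf threefold, so it cannot be used to bound entropy in general. The truncated volume $\vol_L(\om)$, on the other hand, grows at most polynomially in $L$. This loss has no effect on exponential growth rates when $L$ is subexponential in $n$.

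\begin{center} $\diamond$ \end{center}

To state the entropy bounds, we introduce the function
\[
D(x):=\max\{1,-\log\dist(x,I)\},
\]
with $D\equiv1$ if $I$ is empty. By an invariant measure we mean a Borel probability measure $\nu$ such that $\nu(I)=0$ and $f_*\nu=\nu$.

\begin{thmint}\label{thm:measures}
Let $\nu$ be an invariant measure. Suppose that $\log D\in L^1(\nu)$, or that $\nu$ gives no mass to pluripolar sets. Then
\[
h_\nu(f)\le\hvol(f)\le d\log\lambda(f).
\]
The same bound holds for the topological entropy of any compact set $K\subset X\setminus I$ with $f(K)\subset K$.
\end{thmint}

The usual hypothesis of Pesin theory for maps with singularities is the stronger condition $D\in L^1(\nu)$. Under that condition Ruelle's inequality~\cite{KS86} shows that $h_\nu(f)$ is finite, with a bound depending on $\int D\,d\nu$. The bound above does not depend on $\nu$.

If all forward orbits starting in a set $K$ avoid $I$, we denote by $\htop(f,K)$ the limit as $\delta\to0$ of the upper exponential growth rate of the maximal size of an $(n,\delta)$-separated subset of $K$. Taking for $K$ the set of all such points gives $\htop(f)$.

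\begin{thmint}\label{thm:topological}
Fix $c>\lambda(f)$, and for $k\ge1$ set
\[
X_k:=\{x\in X,\ D(f^j(x))\le k\,c^j\text{ for all }j\ge0\}.
\]
Then the complement of $\bigcup_kX_k$ is pluripolar, and $\htop(f,X_k)\le d\log(c\,\lambda(f))$ for all $k$.
\end{thmint}

Both theorems come from a variant of Gromov's argument. We place a regularized logarithmic pole at each orbit of a separated family. Every pole carries a definite Monge--Amp\`ere mass, whose density is controlled by the distance from the orbit to $I$.

\begin{center} $\diamond$ \end{center}

For holomorphic maps no orbit has to be discarded, and we also have a lower bound.

\begin{thmint}\label{thm:holomorphic}
For any surjective holomorphic self-map $f$ of a compact complex manifold of dimension $d$, we have
\[
\log\lambda(f)\le\htop(f)\le d\log\lambda(f).
\]
In particular, if two holomorphic self-maps are bimeromorphically conjugate and one has positive entropy, then so does the other.
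\end{thmint}

The lower bound is attained by automorphisms of K\"ahler surfaces, and the upper bound by endomorphisms of $\Pp^d$. The proof of the lower bound follows the general scheme of~\cite{Yom87}, with a gluing of psh functions in place of semi-algebraic reparametrizations.

\begin{center} $\diamond$ \end{center}

Our results fall short of a full extension of~\cite{DS04} in two respects. First, we do not bound the entropy carried by the pluripolar set of Theorem~\ref{thm:topological}, whose orbits approach $I$ at doubly exponential speed. We therefore do not prove that $\htop(f)$ is finite for every meromorphic map, see Remark~\ref{rem:bounded-mass}. Second, we extend the first dynamical degree and the largest one, but not the whole sequence $(\lambda_p)$.

\section{Basics on $b$-forms}

In this section we fix notation and collect the formal properties of the relation $\preceq$. We write $dd^c=i\partial\bar\partial$, and refer to~\cite{Dem,GZ17} for pluripotential theory.

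\subsection{Quasi-psh functions}\label{sec:qpsh}

Let $\theta$ be a smooth real $(1,1)$-form. A function $u\not\equiv-\infty$ is $\theta$-psh if it is locally the sum of a psh function and a smooth function, and $\theta+dd^cu\ge0$.

By translating and rescaling the charts of a finite atlas, we find $C_0\ge1$ and, for each $y\in X$, a biholomorphism $z_y$ from an open set $V_y\supset B(y,1/C_0)$ onto the unit ball of $\C^d$, such that $z_y(y)=0$ and
\begin{equation}\label{eq:charts}
C_0^{-1}\om\le dd^c|z_y|^2\le C_0\,\om,\qquad
C_0^{-1}\dist(\cdot,y)\le|z_y|\le C_0\dist(\cdot,y)\quad\text{on }V_y.
\end{equation}
Cutting off $\log|z_y|$, we obtain a $C_1\om$-psh function $g_y$ on $X$ which equals $\log|z_y|$ on $\{|z_y|\le1/2\}$. The constant $C_1$ does not depend on $y$.

The $\om$-psh functions with supremum $0$ form a compact subset of $L^1(X)$. This follows from Hartogs' lemma and does not require $\om$ to be closed. The uniform version of Skoda's theorem then gives $a,C>0$ such that
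\begin{equation}\label{eq:skoda}
\int_Xe^{-au}\,\om^d\le C\quad\text{for all $\om$-psh functions $u$ with }\sup u=0.
\end{equation}

We shall also use the Chern--Levine--Nirenberg inequality: for balls $B'\Subset B\subset\C^d$ and any bounded psh function $\varphi$ on $B$,
\begin{equation}\label{eq:CLN}
\int_{B'}(dd^c\varphi)^d\le C(B,B')\,\sup_B|\varphi|^d.
\end{equation}
Finally, in $\C^N$ and for any $N$, a direct computation gives
\begin{equation}\label{eq:FS}
dd^c\log(r^2+|w|^2)\ge\frac1{4r^2}\,dd^c|w|^2\quad\text{on }\{|w|\le r\}.
\end{equation}

\subsection{Forms on modifications}

A \emph{model} is a compact complex manifold $X'$ with a bimeromorphic morphism $X'\to X$. By Hironaka's theorems~\cite{Hir75,BM97}, any finite family of models is dominated by a composition of blow-ups of $X$ with smooth centers. Moreover any meromorphic map from $X$ to a compact complex manifold becomes holomorphic on some model.

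A \emph{$b$-form} is a smooth real $(1,1)$-form on a model, identified with its pull-backs to higher models. We also view it as a form on a dense Zariski open subset of $X$. For a $b$-form $\theta$, we let $\PSH(\theta)$ be the set of functions that are $\theta$-psh and bounded from above on some dense Zariski open set. Two functions are identified when they agree on a smaller such set.

\begin{lem}\label{lem:extension}
If $\theta$ is smooth on a model $X'$, then $\PSH(\theta)$ is the set of $\theta$-psh functions on $X'$.
\end{lem}

\begin{proof}
A $\theta$-psh function on $X'$ is bounded from above by compactness. Conversely let $u\in\PSH(\theta)$, and choose locally on $X'$ a smooth function $\rho$ with $dd^c\rho\ge\theta$. The function $u+\rho$ is psh off a proper analytic subset and locally bounded from above, so it has a unique psh extension. The positive current $dd^c(u+\rho)$ dominates the smooth form $dd^c\rho-\theta$ outside a closed set of Lebesgue measure zero, hence everywhere.
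\end{proof}

If $\theta$ is a $b$-form then so is $f^*\theta$, and $u\circ f\in\PSH(f^*\theta)$ for all $u\in\PSH(\theta)$. For two dominant maps we have $(g\circ f)^*\theta=f^*g^*\theta$, since this holds on a Zariski open set.

\subsection{The pseudo-effective order}

By definition $\theta_1\preceq\theta_2$ if and only if $\PSH(\theta_2-\theta_1)$ is non-empty. This relation is transitive. It is preserved by sums, by positive multiples and by $f^*$, and it holds whenever $\theta_1\le\theta_2$ pointwise.

\begin{lem}\label{lem:domination}
For any $b$-form $\theta$ there exists $C>0$ such that $\theta\preceq C\om$.
\end{lem}

\begin{proof}
The form $\theta$ is smooth on a model obtained by blow-ups with smooth centers, where it is bounded by a multiple of any Hermitian form. By induction, it suffices to find a Hermitian form $\om'\preceq\om$ on a single blow-up $\pi\colon X'\to X$.

Let $E$ be the exceptional divisor and $s_E$ the canonical section of $\cO(E)$. Since $\cO(-E)$ is positive along the fibers of $\pi$, there is a smooth metric on $\cO(E)$ such that, for small $s>0$, the form $\om':=\pi^*\om+s\,dd^c\log\|s_E\|$ on $X'\setminus E$ extends to a Hermitian form on $X'$. Then $s\log\|s_E\|\in\PSH(\om-\om')$.
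\end{proof}

\begin{lem}\label{lem:pole}
There exist $\varphi\in\PSH(\om)$ and $b>0$ such that $\varphi\le-bD$ on $X$.
\end{lem}

\begin{proof}
We may assume $I\neq\emptyset$. Choose a model $\pi\colon X'\to X$ on which the ideal of $I$ becomes $\cO(-E)$. Then $\|s_E\|\le C\dist(\pi(\cdot),I)$, and $\log\|s_E\|\in\PSH(\gamma)$ for some smooth form $\gamma$ on $X'$. Lemma~\ref{lem:domination} provides $A>0$ and $w\in\PSH(A\om-\gamma)$. We take $b=1/A$ and $\varphi=b(\log\|s_E\|+w)-C'$ with $C'$ large.
\end{proof}

\section{Truncated volumes of $b$-forms}

We now study $\vol_L$. The main estimate is Theorem~\ref{thm:polynomial}.

\subsection{Definition and monotonicity}

The absolutely continuous part $T_{\ac}$ of a positive $(1,1)$-current $T$ is a semipositive form with locally integrable coefficients. We denote by $T_{\ac}^d$ its pointwise top power, which is defined almost everywhere.

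\begin{defi}
For any semipositive $b$-form $\theta$ and any $L\ge1$, we set
\[
\vol_L(\theta):=\sup_{u\in\PSH(\theta)}\int_X\min\left\{(\theta+dd^cu)^d_{\ac},\ e^L\om^d\right\}.
\]
\end{defi}

Proper analytic subsets have measure zero, so the integral may be computed in any model. The function $L\mapsto\vol_L(\theta)$ is non-decreasing, and $\vol_L(\om)\ge\int_X\om^d$.

\begin{prop}\label{prop:formal}
The following properties hold for semipositive $b$-forms.
\begin{enumerate}
\item If $\theta_1\preceq\theta_2$, then $\vol_L(\theta_1)\le\vol_L(\theta_2)$.
\item If $A\ge1$, then $\vol_L(A\theta)\le A^d\vol_L(\theta)$.
\item Let $\vol'_L$ be defined using a Hermitian form $\om'$ on a model $X'$. There exists $C\ge1$, independent of $\theta$ and $L$, such that
\[
\vol_L(\theta)\le\vol'_{CL}(\theta)\quad\text{and}\quad\vol'_L(\theta)\le\vol_{CL}(\theta)+C.
\]
\end{enumerate}
\end{prop}

\begin{proof}
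Fix $w\in\PSH(\theta_2-\theta_1)$. For any $u\in\PSH(\theta_1)$ we have $\theta_2+dd^c(u+w)\ge\theta_1+dd^cu$. This inequality passes to absolutely continuous parts and to their top powers, which proves (1). Property (2) follows from $\PSH(A\theta)=A\cdot\PSH(\theta)$.

For (3), write $\om^d=J\,\om'^d$ on $X'$. The function $J$ is bounded, which gives the first inequality. Locally $J$ is a smooth positive multiple of the squared modulus of a non-zero holomorphic function, so $J^{-s}$ is integrable for some $s>0$. On $\{J\ge e^{-L/s}\}$ we have $e^L\om'^d\le e^{(1+1/s)L}\om^d$. The complement of this set contributes at most
\[
\int_{\{J<e^{-L/s}\}}e^L\om'^d\le\int_{X'}J^{-s}\,\om'^d
\]
to $\vol'_L(\theta)$, and the second inequality follows.
\end{proof}

\subsection{A polynomial bound}

\begin{thm}\label{thm:polynomial}
There exists $C>0$ such that, for all $A,L\ge1$ and all semipositive $b$-forms $\theta\preceq A\om$, we have
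\[
\vol_L(\theta)\le C\,A^dL^d.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:formal} we may assume $\theta=\om$ and $A=1$. Pick $u\in\PSH(\om)$ with $\sup u=0$, and set $t=L/a$. By~\eqref{eq:skoda},
\[
\int_{\{u\le-t\}}e^L\om^d\le\int_Xe^{-au}\om^d\le C.
\]

It remains to bound the integral of $(\om+dd^cu)^d_{\ac}$ over $\{u>-t\}$. Finitely many balls $B'=\{|z_y|<1/4\}$ cover $X$, and we work in one of them. By~\eqref{eq:charts}, the function $\varphi=u+C_0|z_y|^2$ is psh on $V_y$, with $u\le\varphi\le C_0$ and $\om+dd^cu\le dd^c\varphi$.

Let $\varphi_\epsilon$ be the standard regularizations of $\varphi$ on $B=\{|z_y|<1/2\}$. They are smooth and psh, and $\varphi\le\varphi_\epsilon\le C_0$. The set $B\cap\{u>-t\}$ is contained in the open set $\{\varphi_\epsilon>-t\}$, so~\eqref{eq:CLN} yields
\[
\int_{B'\cap\{u>-t\}}(dd^c\varphi_\epsilon)^d
\le\int_{B'}\left(dd^c\max\{\varphi_\epsilon,-t\}\right)^d\le C(C_0+t)^d.
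\]
By Lebesgue's differentiation theorem, $dd^c\varphi_\epsilon\to(dd^c\varphi)_{\ac}$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\subsection{The K\"ahler case}

\begin{prop}\label{prop:kahler}
Suppose that $X$ is K\"ahler and that $\theta$ is a closed semipositive $b$-form. If $\int_X\theta^d\le e^L\int_X\om^d$, then $\vol_L(\theta)=\int_X\theta^d$.
\end{prop}

\begin{proof}
Choose a K\"ahler model $(X',\om')$ on which $\theta$ is smooth. The class of $\theta$ is nef, so every positive current $T$ in this class satisfies $\int T^d_{\ac}\le\int\theta^d$ by~\cite[Theorem~4.1]{Bou02}. Thus $\vol_L(\theta)\le\int\theta^d$.

For $s>0$, Yau's theorem~\cite{Yau78} gives a K\"ahler form $T_s=\theta+s\om'+dd^cu_s$ with $\sup u_s=0$ and $T_s^d=c_s(\om^d+s\om'^d)$. As $s\to0$, the constant $c_s$ tends to $c_0:=\int\theta^d/\int\om^d\le e^L$. Along a subsequence $u_s$ converges in $L^1$ to some $u\in\PSH(\theta)$. The semicontinuity property~\cite[Proposition~2.1]{Bou02} gives
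\[
(\theta+dd^cu)^d_{\ac}\ge\liminf T_s^d=c_0\,\om^d
\]
almost everywhere, hence $\vol_L(\theta)\ge\int\theta^d$.
\end{proof}

\section{Degree growth and volume growth}

\subsection{The first dynamical degree}

By Lemma~\ref{lem:domination}, the degree of any dominant meromorphic self-map of $X$ is finite.

\begin{prop}\label{prop:degree}
For any two dominant meromorphic self-maps $f,g$ of $X$, we have
\[
\deg(g\circ f)\le\deg(f)\deg(g)\quad\text{and}\quad\deg(f)\ge\frac a{2dC_1}.
\]
In particular $\lambda(f)=\lim_n\deg(f^n)^{1/n}$ exists and belongs to $[1,\infty)$.
\end{prop}

\begin{proof}
If $f^*\om\preceq c\,\om$ and $g^*\om\preceq c'\om$, then $f^*g^*\om\preceq c'f^*\om\preceq cc'\om$. This proves the first inequality.

For the second, pick $u\in\PSH(c\,\om-f^*\om)$ and a point $x\notin I$, and set $y=f(x)$. The function $v=c^{-1}(u+C_1^{-1}g_y\circ f)$ belongs to $\PSH(\om)$, and $v\le(cC_1)^{-1}\log|z_x|+O(1)$ near $x$. Since $e^{-av}$ is integrable by~\eqref{eq:skoda}, we get $a/(cC_1)<2d$. The last assertion follows from Fekete's lemma.
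\end{proof}

Since $\lambda(f)\ge1$, for each $\epsilon>0$ we have $\Om_n\preceq C_\epsilon(\lambda(f)+\epsilon)^n\om$ for all $n$. Theorem~\ref{thm:polynomial} thus gives:

\begin{cor}\label{cor:volume}
For any $\epsilon>0$ there exists $C_\epsilon>0$ such that for all $n,L\ge1$,
\[
\vol_L(\Om_n)\le C_\epsilon\,L^d(\lambda(f)+\epsilon)^{dn}.
\]
\end{cor}

\subsection{Proof of Theorem~\ref{thm:invariants}}

The limit in $\epsilon$ defining $\hvol(f)$ exists by monotonicity. As $\Om_n\ge\om$, we have $\vol_L(\Om_n)\ge\int_X\om^d$, so $\hvol(f)\ge0$. Corollary~\ref{cor:volume} with $L=e^{\epsilon n}$ shows that $\hvol(f)\le d\log\lambda(f)$.

\smallskip

Two bimeromorphic manifolds have a common model. To prove the invariance and the independence of $\om$, it is thus enough to replace $(X,\om)$ by a model $X'$ with any Hermitian form $\om'$. The $b$-forms and the relation $\preceq$ are unchanged. Applying Lemma~\ref{lem:domination} on $X$ and on $X'$, we find $C\ge1$ with $\om\preceq C\om'$ and $\om'\preceq C\om$. The degrees of $f^n$ computed with $\om$ and $\om'$ then differ by a factor at most $C^2$, so $\lambda(f)$ is unchanged.

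Let $\Om'_n=\sum_{j<n}(f^j)^*\om'$. Pulling back and adding the previous relations, we get $\Om_n\preceq C\Om'_n$ and $\Om'_n\preceq C\Om_n$ for all $n$. By Proposition~\ref{prop:formal}, after increasing $C$,
\[
\vol_L(\Om_n)\le C\vol'_{CL}(\Om'_n)\quad\text{and}\quad
\vol'_L(\Om'_n)\le C\vol_{CL}(\Om_n)+C.
\]
These volumes are bounded away from $0$, and $Ce^{\epsilon n}\le e^{2\epsilon n}$ for large $n$. Hence $\hvol(f)$ is unchanged too.

\smallskip

Suppose finally that $\om$ is K\"ahler, and set $m(f)=\int f^*\om\wedge\om^{d-1}$, so that $\lambda_1(f)=\lim m(f^n)^{1/n}$. Integrating a relation $f^*\om\preceq c\,\om$ against $\om^{d-1}$ on a model gives $m(f)\le\deg(f)\int\om^d$.

Conversely, the push-forward of $f^*\om$ to $X$ is a closed positive current of mass $m(f)$, so its class has norm at most $Cm(f)$. By the $dd^c$-lemma it equals $\beta+dd^cu$, with $u$ quasi-psh and $\beta$ a smooth form such that $\beta\le C'm(f)\om$. Then $u\in\PSH(C'm(f)\om-f^*\om)$, so $\deg(f)\le C'm(f)$. The constants depend only on $(X,\om)$, and therefore $\lambda(f)=\lambda_1(f)$.

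The integral $\int\Om_n^d$ is, up to a constant factor, the volume of the graph of $(f,\dots,f^{n-1})$. Dinh and Sibony~\cite{DS04} proved that $\limsup\frac1n\log\int\Om_n^d=\max_p\log\lambda_p(f)$. In particular this integral grows at most exponentially. By Proposition~\ref{prop:kahler}, it equals $\vol_{e^{\epsilon n}}(\Om_n)$ for any fixed $\epsilon>0$ and all large $n$. This gives $\hvol(f)=\max_p\log\lambda_p(f)$. \qed

\section{Counting orbits and applications}

In \S\ref{sec:count} we bound the number of separated orbits by a truncated volume. Theorem~\ref{thm:topological} is proved in \S\ref{sec:top} and Theorem~\ref{thm:measures} in \S\ref{sec:meas}.

\subsection{The counting estimate}\label{sec:count}

Let $t\ge1$. An orbit $\mathbf x=(x_0,\dots,x_{n-1})$ of $f$ is called \emph{$t$-regular} if $D(x_j)\le t$ for all $j$. Two orbits are $\delta$-separated if $\max_j\dist(x_j,y_j)\ge\delta$. We let $N(n,\delta,t)$ be the largest number of pairwise $\delta$-separated $t$-regular orbits of length $n$.

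\begin{thm}\label{thm:count}
For any $\delta>0$ there exists $C_\delta\ge1$ such that for all $n,t\ge1$,
\[
N(n,\delta,t)\le C_\delta\,\vol_{C_\delta nt}(\Om_n).
\]
\end{thm}

We need a derivative estimate, proved at the end of this subsection.

\begin{lem}\label{lem:derivative}
There exists $\kappa\ge1$ with the following property. Let $\mathbf x$ be a $t$-regular orbit of length $n$, and let $0<\rho\le\frac12e^{-\kappa nt}$. Then for $0\le j<n$, the map $f^j$ is holomorphic on $B(x_0,\rho)$, satisfies $\|df^j\|\le e^{\kappa jt}$ there, and sends this ball into $B(x_j,e^{\kappa jt}\rho)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $S$ be a family of pairwise $\delta$-separated $t$-regular orbits of length $n$. We set
\[
\eta=\min\left\{\frac12,\frac\delta{2C_0}\right\},\qquad
K=\frac{C_0}{\eta^2},\qquad
r=\frac{\eta}{2C_0^2}\,e^{-\kappa nt}.
\]
Choose a model $X'$ on which each $f^j$, $0\le j<n$, induces a holomorphic map $f_j\colon X'\to X$. For $\mathbf x\in S$, consider the holomorphic map
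\[
G_{\mathbf x}=(z_{x_j}\circ f_j)_{0\le j<n}\colon\ \bigcap_jf_j^{-1}(V_{x_j})\longrightarrow\C^{dn},
\]
and the open set $W_{\mathbf x}=\{|G_{\mathbf x}|<\eta\}$, which is relatively compact in the domain of $G_{\mathbf x}$. By~\eqref{eq:charts}, on $W_{\mathbf x}$ we have $dd^c|G_{\mathbf x}|^2\le C_0\Om_n$ and $\dist(f_j,x_j)<\delta/2$ for all $j$. In particular the sets $W_{\mathbf x}$ are pairwise disjoint.

The function
\[
\chi(s)=\log\frac{r^2+s}{r^2+\eta^2}-\frac{s-\eta^2}{r^2+\eta^2}
\]
satisfies $\chi(\eta^2)=\chi'(\eta^2)=0$. We thus define a function $\psi$ of class $C^{1,1}$ on $X'$ by setting $\psi=\chi(|G_{\mathbf x}|^2)$ on each $W_{\mathbf x}$, and $\psi=0$ elsewhere. The current $T:=K\Om_n+dd^c\psi$ has bounded coefficients, and it equals $K\Om_n$ almost everywhere outside $\bigcup W_{\mathbf x}$. On $W_{\mathbf x}$, our choice of $K$ gives
\begin{equation}\label{eq:T}
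T\ge dd^c\log(r^2+|G_{\mathbf x}|^2)\ge0.
\end{equation}
Hence $\psi\in\PSH(K\Om_n)$.

\smallskip

We claim that each $W_{\mathbf x}$ contributes at least $1$ to the truncated mass of $T$. The ball $\{|z_{x_0}|<r\}\subset X$ is contained in $B(x_0,C_0r)$. By Lemma~\ref{lem:derivative}, each $f^j$ is holomorphic on it and maps it into $B(x_j,\eta/(2C_0))\subset V_{x_j}$. Therefore $G_{\mathbf x}$ descends to a holomorphic map on this ball, whose first $d$ components are the coordinates $z_{x_0}$. It embeds the set
\[
W'_{\mathbf x}=\{|z_{x_0}|<r\}\cap\{|G_{\mathbf x}|<r\}
\]
as a closed $d$-dimensional submanifold of the ball of radius $r$ in $\C^{dn}$, passing through the origin. Up to a set of measure zero, we may view $W'_{\mathbf x}$ as a subset of $W_{\mathbf x}$.

Put $\beta=\frac1{4r^2}dd^c|G_{\mathbf x}|^2$. By~\eqref{eq:FS} and~\eqref{eq:T}, we have $T\ge\beta$ on $W'_{\mathbf x}$. Lelong's lower bound for the volume of an analytic set gives
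\[
\int_{W'_{\mathbf x}}\beta^d\ge\frac{(2\pi r^2)^d}{(4r^2)^d}\ge1.
\]
On the other hand, Lemma~\ref{lem:derivative} shows that on $W'_{\mathbf x}$,
\[
\beta\le\frac{C_0\,n\,e^{2\kappa nt}}{4r^2}\,\om=\frac{C_0^5}{\eta^2}\,n\,e^{4\kappa nt}\,\om.
\]
So $\beta^d\le e^L\om^d$ with $L=C_\delta nt$, for a constant $C_\delta\ge K^d$ independent of $n$ and $t$. It follows that $\min\{T^d,e^L\om^d\}\ge\beta^d$ almost everywhere on $W'_{\mathbf x}$, which proves the claim.

Summing over $S$ and using Proposition~\ref{prop:formal}, we obtain
\[
\#S\le\vol_L(K\Om_n)\le K^d\vol_L(\Om_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
We first check that $\|df(x)\|\le e^{\kappa_0D(x)}$ on $X\setminus I$ for some $\kappa_0\ge1$ (compare~\cite{DD04}). This is clear when $I=\emptyset$. Otherwise let $\pi\colon\Gamma\to X$ be a desingularization of the graph of $f$ which is an isomorphism over $X\setminus I$. Since $f\circ\pi$ is holomorphic, we have $\|df\|\circ\pi\le C/|\Jac\pi|$. The zero set $Z$ of $\Jac\pi$ lies in $\pi^{-1}(I)$, and \L ojasiewicz's inequality gives
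\[
|\Jac\pi|\ge c\dist(\cdot,Z)^q\ge c'\dist(\pi(\cdot),I)^q
\]
for some $c,c',q>0$. The bound follows.

If $D(x_j)\le t$, then $D\le2t$ on $B(x_j,\frac12e^{-t})$. So $f$ is holomorphic on this ball and $\|df\|\le e^{\kappa t}$ there, with $\kappa=2\kappa_0$. As $e^{\kappa jt}\rho\le\frac12e^{-t}$ for $j<n$, the lemma follows by induction on $j$.
\end{proof}

\begin{rem}\label{rem:bounded-mass}
If $\sup_L\vol_L(\om)$ is finite, then Theorem~\ref{thm:count} and Proposition~\ref{prop:formal} bound $N(n,\delta,t)$ independently of $t$, and we get $\htop(f)\le d\log\lambda(f)$ with no exceptional set. By~\cite{XZ26}, this hypothesis fails on some compact complex threefolds.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:topological}}\label{sec:top}

An orbit of length $n$ starting in $X_k$ is $kc^n$-regular. Theorem~\ref{thm:count} and Corollary~\ref{cor:volume} give
\[
N(n,\delta,kc^n)\le C_{\delta,\epsilon}\,(nkc^n)^d(\lambda(f)+\epsilon)^{dn},
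\]
so that $\htop(f,X_k)\le d\log(c\,\lambda(f))$.

\smallskip

To prove pluripolarity we use a series similar to the one defining the Green function of a rational map~\cite{Sib99}. Since $c>\lambda(f)\ge1$, we can choose $m\ge1$ and $A>1$ with $\deg(f^m)<A<c^m$. Fix a non-positive function $u\in\PSH(A\om-(f^m)^*\om)$. Note that $u$ is $A\om$-psh on $X$. The operator
\[
\cT v:=\frac1A\,(v\circ f^m+u)
\]
preserves the set of non-positive $\om$-psh functions. Its defining formula holds at every point where $f^m$ is holomorphic, because two quasi-psh functions that agree almost everywhere are equal.

Pick a small ball $B$ such that $f^m$ is biholomorphic from a neighborhood of $\overline B$ onto its image. When $\sup v=0$, the integral $\int_B|v\circ f^m|\,\om^d$ is bounded independently of $v$ by~\eqref{eq:skoda}, hence $\sup\cT v\ge-C$. For a general $v$, this gives $\sup\cT v\ge A^{-1}\sup v-C$. As $A>1$, the sequence $(\sup\cT^iv)_{i\ge0}$ is bounded for every non-positive $v\in\PSH(\om)$. By~\eqref{eq:skoda} again, $(\cT^iv)_{i\ge0}$ is bounded in $L^1(X)$.

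Let $\varphi$ be given by Lemma~\ref{lem:pole}. For $0\le l<m$, choose $A_l>0$ and a non-positive $u_l\in\PSH(A_l\om-(f^l)^*\om)$. Set $v_l=(\varphi\circ f^l+u_l)/A_l\in\PSH(\om)$. There is then $b'>0$ such that
\begin{equation}\label{eq:depth}
\cT^iv_l(x)\le-b'A^{-i}D(f^n(x)),\qquad n=mi+l,
\end{equation}
whenever $x,f(x),\dots,f^{n-1}(x)$ lie outside $I$.

Consider the series
\[
U:=\sum_{l=0}^{m-1}\sum_{i\ge0}\frac{\cT^iv_l}{m(i+1)(i+2)}.
\]
Its coefficients add up to $1$, so its partial sums form a decreasing sequence of $\om$-psh functions which is bounded in $L^1(X)$. Thus $U\in\PSH(\om)$. Suppose $U(x)>-\infty$. By induction on $n=mi+l$, the inequality~\eqref{eq:depth} shows that $f^n(x)\notin I$ and that
\[
D(f^n(x))\le\frac{m\,|U(x)|}{b'}\,(i+1)(i+2)A^i.
\]
The right-hand side is $O(c^n)$ since $A<c^m$. Therefore $X\setminus\bigcup_kX_k\subset\{U=-\infty\}$. \qed

\subsection{Proof of Theorem~\ref{thm:measures}}\label{sec:meas}

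For any fixed $\delta,\epsilon>0$, we have $C_\delta ne^{\epsilon n}\le e^{2\epsilon n}$ when $n$ is large. Theorem~\ref{thm:count} thus implies
\begin{equation}\label{eq:growth}
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \frac1n\log\left(1+N(n,\delta,e^{\epsilon n})\right)\le\hvol(f).
\end{equation}
The function $D$ is bounded on compact subsets of $X\setminus I$, so this proves the statement about compact invariant sets.

Let now $\nu$ be an invariant measure as in the theorem. Fix $c>\lambda(f)$ and consider the increasing sequence of sets $X_k$. We have $\nu(\bigcup_kX_k)=1$. When $\nu$ does not charge pluripolar sets, this is Theorem~\ref{thm:topological}. When $\log D\in L^1(\nu)$, the series $\sum_j\nu\{D\circ f^j>c^j\}=\sum_j\nu\{D>c^j\}$ converges, and we apply the Borel--Cantelli lemma.

\begin{lem}\label{lem:typical}
For any $\epsilon>0$, the measure of the set $E_n=\{x,\ \max_{j<n}D(f^j(x))>e^{\epsilon n}\}$ tends to $0$ as $n\to\infty$.
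\end{lem}

Granting the lemma, we compare metric entropy with the number of separated orbits in the manner of~\cite{Kat80}. Let $\cP$ be a finite Borel partition whose atoms have boundaries of measure zero. There is an increasing sequence of such partitions with diameters tending to $0$, so it suffices to bound $h_\nu(f,\cP)$. We write $\cP(x)$ for the atom containing $x$.

Fix $0<p<1/4$. Choose $\delta>0$ such that the set $Q=\{x,\ B(x,\delta)\not\subset\cP(x)\}$ has measure at most $p$. Then fix $\epsilon>0$, and take $n$ so large that $\nu(E_n)\le p$.

Let $S$ be a maximal family of $\delta$-separated $e^{\epsilon n}$-regular orbits of length $n$, listed in some order. For $x\notin E_n$, let $Y(x)=(y_0,\dots,y_{n-1})$ be the first element of $S$ such that $\dist(f^j(x),y_j)<\delta$ for all $j$. It exists by maximality. On $E_n$, let $Y$ be any fixed element of $X^n$. The random variable $Y$ takes at most $1+N(n,\delta,e^{\epsilon n})$ values.

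For each $j$ we have $\cP(f^j(x))=\cP(y_j)$ outside $E_n\cup f^{-j}(Q)$, which has measure at most $2p$. By Fano's inequality,
\[
H_\nu(f^{-j}\cP\mid Y)\le\sigma(p):=-2p\log(2p)-(1-2p)\log(1-2p)+2p\log\#\cP.
\]
Hence
\[
H_\nu\Big(\bigvee_{j<n}f^{-j}\cP\Big)\le H_\nu(Y)+\sum_{j<n}H_\nu(f^{-j}\cP\mid Y)
\le\log\left(1+N(n,\delta,e^{\epsilon n})\right)+n\,\sigma(p).
\]
Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. By~\eqref{eq:growth} we obtain $h_\nu(f,\cP)\le\hvol(f)+\sigma(p)$. Since $\sigma(p)\to0$ as $p\to0$, the theorem is proved. \qed

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Fix an integer $q\ge2\epsilon^{-1}\log c$, and set $l=\lceil n/q\rceil$. If $f^{il}(x)\in X_k$ for $0\le i<q$, then for all $j<n$ we have
\[
D(f^j(x))\le kc^{l}\le kc\,e^{\epsilon n/2}.
\]
For fixed $k$ and large $n$, such a point $x$ is not in $E_n$. By invariance, $\limsup_n\nu(E_n)\le q\,\nu(X\setminus X_k)$, and the right-hand side tends to $0$ as $k\to\infty$.
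\end{proof}

\section{Holomorphic maps}

In this last section $f$ is holomorphic and surjective. We bound its degrees from above in terms of the entropy, by constructing one potential for each dynamical ball.

\subsection{A potential attached to a dynamical ball}

\begin{prop}\label{prop:local}
Let $F\colon X\to X$ be holomorphic. There exists $\delta>0$ such that for any $y\in X$ and any $k\ge1$, one can find $v\in\PSH(2^kC_1\om)$ satisfying $dd^cv\ge C_0^{-1}(F^k)^*\om$ on
\[
B_k(y):=\{x\in X,\ \dist(F^i(x),F^i(y))<\delta\text{ for }0\le i\le k\}.
\]
\end{prop}

The radius $\delta$ depends on $F$, but the factor $2^k$ does not.

\begin{proof}
Write $z_i$ for the chart centered at $F^i(y)$. Since $F$ is Lipschitz, there exists $\Lambda\ge2$, independent of $y$ and $i$, such that $F_i=z_{i+1}\circ F\circ z_i^{-1}$ is defined on $\{|z|<\Lambda^{-1}\}$ and satisfies $|F_i(z)|\le\Lambda|z|$. Set
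\[
\rho=\Lambda^{-4},\qquad\delta=\rho/C_0,\qquad b=\log\Lambda,\qquad\ell(z)=\log^+(|z|/\rho).
\]

We construct by descending induction continuous psh functions $U_k,\dots,U_0$ on $\C^d$ such that
\begin{equation}\label{eq:slope}
0\le U_i\le2^{k-i}(\ell+b).
\end{equation}
We start with $U_k=\frac12\log(1+|z|^2/\rho^2)$. Suppose that $U_{i+1}$ has been constructed. As $\ell\circ F_i\le\ell+b$, we have
\[
0\le U_{i+1}\circ F_i\le2^{k-i-1}(\ell+2b)\quad\text{on }\{|z|<\Lambda^{-1}\}.
\]
On the shell $\{\Lambda^{-2}\le|z|<\Lambda^{-1}\}$ we have $\ell\ge2b$, so the right-hand side is at most $2^{k-i}\ell$ there. The formula
\[
U_i=\begin{cases}
\max\{U_{i+1}\circ F_i,\ 2^{k-i}\ell\}&\text{if }|z|<\Lambda^{-1},\\
2^{k-i}\ell&\text{if }|z|>\Lambda^{-2},
\end{cases}
\]
therefore defines a continuous psh function, and it satisfies~\eqref{eq:slope}. Since $\ell$ vanishes on $\{|z|<\rho\}$, we have $U_i=U_{i+1}\circ F_i$ on this ball.

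Define $v=U_0\circ z_0$ on $\{|z_0|<\Lambda^{-1}\}$, and $v=2^k(g_y-\log\rho)$ on $X\setminus\{|z_0|\le\Lambda^{-2}\}$. The two expressions agree on the overlap, so $v\in\PSH(2^kC_1\om)$. On $B_k(y)$ we have $|z_i\circ F^i|<\rho$ for all $i\le k$, hence $v=U_k\circ z_k\circ F^k$. By~\eqref{eq:FS},
\[
dd^cU_k\ge\frac1{8\rho^2}\,dd^c|z|^2\ge dd^c|z|^2\quad\text{on }\{|z|<\rho\},
\]
and the required inequality follows from~\eqref{eq:charts}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:holomorphic}}

The upper bound is Theorem~\ref{thm:measures} applied to $K=X$.

For the lower bound, fix $m\ge1$ and apply Proposition~\ref{prop:local} to $F=f^m$. Let $R_k$ be the least number of sets $B_k(y)$ needed to cover $X$. By the definition of topological entropy,
\[
\limsup_{k\to\infty}\frac1k\log R_k\le\htop(F)=m\,\htop(f).
\]
Let $v_1,\dots,v_{R_k}$ be the functions attached to the members of a minimal cover. Each current $2^kC_1\om+dd^cv_i$ is positive on $X$, and dominates $C_0^{-1}(F^k)^*\om$ on the corresponding open set. Adding these currents gives
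\[
2^kC_1R_k\,\om+dd^c\Big(\sum_iv_i\Big)\ge C_0^{-1}(F^k)^*\om\quad\text{on }X.
\]
Thus $\deg(f^{mk})\le2^kC_0C_1R_k$, and therefore $m\log\lambda(f)\le\log2+m\,\htop(f)$. Dividing by $m$ and letting $m\to\infty$, we get $\log\lambda(f)\le\htop(f)$.

It follows that $\htop(f)>0$ if and only if $\lambda(f)>1$. This condition is invariant under bimeromorphic conjugacy by Theorem~\ref{thm:invariants}. \qed

\end{document}
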